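\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{enumitem}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\declaretheorem[name=Theorem]{theorem}
\declaretheorem[name=Lemma,sibling=theorem]{lemma}
\declaretheorem[name=Proposition,sibling=theorem]{proposition}
\declaretheorem[style=definition,name=Definition,sibling=theorem]{definition}
\declaretheorem[style=definition,name=Conjecture,sibling=theorem]{conjecture}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\TT}{\mathbb T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\Zero}{\mathsf{Zero}}
\newcommand{\Cell}{\mathsf{Cell}}
\newcommand{\Arc}{\mathsf{Arc}}
\newcommand{\Says}{\mathsf{Says}}

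\title[Greedy $k$-AP Free Sequences and Arithmetic Kakeya]{The Growth of Greedy $k$-AP Free Sequences and the Arithmetic Kakeya Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A generalized Stanley sequence is obtained by extending a finite set greedily while avoiding $k$-term arithmetic progressions. For every $k\geq4$, we prove that the growth exponents of these sequences form a dense subset of $[1,\sigma_k]$, where $\sigma_k$ is a sum-difference exponent in the sense of Katz and Tao, and that no such sequence grows faster than $n^{\sigma_k}$. In particular, the greedy algorithm can produce sets essentially as sparse as the sparsest $k$-AP covering sets, and the bound $O(n^{(k-1)/(k-2)})$ suggested by the random model fails for every $k\geq4$. It follows that the Arithmetic Kakeya Conjecture is equivalent to a statement about the greedy algorithm.
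\end{abstract}
\maketitle

\section{Introduction}

\begin{definition}
Let $A_0=\{a_1<\dots<a_t\}\subseteq\NN_0$ be a nonempty set with no nonconstant $k$-AP. The \emph{generalized Stanley sequence} $S_k(A_0)=(a_n)$ continues $a_1,\dots,a_t$ by always appending the least larger integer that creates no nonconstant $k$-AP. It has \emph{growth exponent} $\nu$ if $a_n=\Theta(n^\nu)$.
\end{definition}

The question of how fast these sequences grow goes back to Odlyzko and Stanley \cite{OS} and to Gerver and Ramsey \cite{GeR}. When $k$ is an odd prime, $S_k(\{0\})$ consists of the integers without the digit $k-1$ in base $k$, and has growth exponent $\log k/\log(k-1)$. Further sequences with this exponent were found by Moy and Rolnick \cite{MR} and by Sawhney and Tidor \cite{ST}. When $k$ is composite, a random model suggests $a_n=n^{(k-1)/(k-2)+o(1)}$ (see \cite{GeR}), but we know of no seed for which the growth rate has been established.

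Upper bounds for $a_n$ come from a covering property. A set $A\subseteq\NN_0$ is \emph{$k$-AP covering} if, for some $n_0\in\NN_0$, each integer $x>n_0$ admits a $d\geq0$ with $x-jd\in A$ for $1\leq j\leq k-1$. Every generalized Stanley sequence has this property. Kiss, S\'andor, and Yang \cite{KSY} conjectured that such a set has $\Omega(n^{(k-2)/(k-1)})$ elements up to $n$, which would give $a_n=O(n^{(k-1)/(k-2)})$. Saengrungkongka \cite{Sae} disproved their conjecture for $k\geq6$ and, for large $k$, constructed covering sets with only $n^{1-c/\log\log k}$ elements up to $n$. Those sets contain many $k$-APs. They therefore leave open whether the bound fails for greedy sequences, or whether only this way of proving it fails.

We determine the worst-case growth in terms of the following constant. For a finite set $\Gamma\subseteq\ZZ^2$, write $\Gamma_j=\{x-jd:(x,d)\in\Gamma\}$. Let $\sigma_k$ be the least $\sigma$ such that
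\begin{equation}\label{eq:sigma}
|\Gamma_0|\leq\max_{1\leq j\leq k-1}|\Gamma_j|^{\sigma}
\end{equation}
for every finite nonempty $\Gamma$. This is the sum-difference exponent $\mathrm{SD}(\{-1,\dots,-(k-1)\};0)$ in the notation of \cite{Tao}. It is nonincreasing in $k$ and lies in $[1,2]$. The counting argument of \cite[\S4]{Sae} gives the following bound.

\begin{proposition}\label{prop:count}
Every $k$-AP covering set $A$ satisfies $|A\cap[0,X]|\geq(X-n_0)^{1/\sigma_k}$ for all integers $X>n_0$. In particular, every sequence $S_k(A_0)$ satisfies $a_n\leq n^{\sigma_k}+\max A_0$.
\end{proposition}
\begin{proof}
Choose one admissible $d(x)$ for each $n_0<x\leq X$, and apply \eqref{eq:sigma} to the set of pairs $(x,d(x))$. For the second statement, take $n_0=\max A_0$ and $X=a_n$.
\end{proof}

Our main result, proved in Section~\ref{sec:main}, says that the exponent in Proposition~\ref{prop:count} is sharp. It also says that every smaller exponent down to $1$ can be approached, however the sequence begins.

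\begin{restatable}{theorem}{thmmain}\label{thm:main}
Let $k\geq4$, let $F\subseteq\NN_0$ be a finite set with no nonconstant $k$-AP, and let $1\leq\alpha<\beta\leq\sigma_k$. There is a finite set $A_0$, having $F$ as an initial segment, such that $S_k(A_0)$ has a growth exponent $\nu\in(\alpha,\beta)$.
\end{restatable}

Thus $1/\sigma_k$ is the optimal density exponent both for $k$-AP covering sets and for generalized Stanley sequences. Lower bounds on $\sigma_k$ now produce rapidly growing greedy sequences (Section~\ref{sec:fast}).

\begin{restatable}{theorem}{thmfast}\label{thm:fast}
For every $k\geq4$, some sequence $S_k(A_0)$ has growth exponent greater than $\frac{k-1}{k-2}$. For all sufficiently large $k$, some sequence $S_k(A_0)$ has growth exponent greater than $1+\frac{c}{\log\log k}$, where $c>0$ is absolute.
\end{restatable}

The difficulty in Theorem~\ref{thm:main} is that a greedy set must cover every large integer outside itself, and none inside itself. We arrange this by making each element carry a short certificate that the integers it helps to cover lie outside the set. The certificates are stored in the set that they describe, so the construction is self-referential. In this respect it resembles the fixed-point tilings of Durand, Romashchenko, and Shen \cite{DRS}, although we use no result from that theory. We also use Behrend's sets \cite{Beh}, the modular sets of \cite{MR}, and the idea of Haight \cite{Hai} and Ruzsa \cite{Ruz} of spending a separate prime on each unwanted linear relation.

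\subsection{Relation to Arithmetic Kakeya Conjecture}
For $E\subseteq\ZZ^2$ and $r\in\QQ$, put $E(r)=\{X+rY:(X,Y)\in E\}$, and put $E(\infty)=\{Y:(X,Y)\in E\}$. The following conjecture is due to Katz and Tao \cite{KT2}; see Green and Ruzsa \cite{GrR} for equivalent forms.

\begin{conjecture}[Arithmetic Kakeya Conjecture]\label{conj:ak}
For each $\eps>0$ there is a finite set $\mathcal R\subseteq(\QQ\cup\{\infty\})\setminus\{-1\}$ such that $|E(-1)|\leq\max_{r\in\mathcal R}|E(r)|^{1+\eps}$ for all finite $E\subseteq\ZZ^2$.
\end{conjecture}

In Section~\ref{sec:kakeya} we deduce that this conjecture is a statement about the greedy algorithm.

\begin{restatable}{theorem}{thmkakeya}\label{thm:kakeya}
The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item Conjecture~\ref{conj:ak} holds.
\item For each $\eps>0$ and all sufficiently large $k$, every $k$-AP covering set $A$ satisfies $|A\cap[0,n]|>n^{1-\eps}$ for all sufficiently large $n$.
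\item For each $\eps>0$ and all sufficiently large $k$, every sequence $S_k(A_0)$ satisfies $a_n=O(n^{1+\eps})$.
\end{enumerate}
\end{restatable}

The implication from (a) to (b) is proved in \cite{Sae}, where its converse is anticipated. The main new point is that (c) is already enough. We do not decide Conjecture~\ref{conj:ak}, nor do we compute $\sigma_k$.

\subsection{Notation}
Throughout, $k\geq4$, $J=\{1,\dots,k-1\}$, and $[m]=\{1,\dots,m\}$. A \emph{$k$-AP} in an abelian group is a sequence $y_a=y_0-ad$ with $0\leq a\leq k-1$, possibly constant. A set is \emph{$3$-AP free} if all its $3$-APs are constant. Implied constants may depend on $k$. Those in $a_n=\Theta(n^\nu)$ and $a_n=O(n^\nu)$ may also depend on the sequence.

We write $\TT=\mathbb R/\ZZ$, with $\|\cdot\|$ the distance to $0$, and $\TT_R=\frac1R\ZZ/\ZZ\cong\ZZ/R\ZZ$. For pairwise coprime $R_i$, the group $\TT_{\prod R_i}$ is the direct sum of its subgroups $\TT_{R_i}$.

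A set of density $\delta$ in a group of order $R$ has $\lfloor\delta^{-1}\log R\rfloor+1$ translates that cover the group, as one sees by choosing them at random. Behrend \cite{Beh} constructed $3$-AP free subsets of $[0,R/3]\cap\ZZ$ of size $R\exp(-O(\sqrt{\log R}))$, and these remain $3$-AP free modulo $R$. Hence a cyclic group of order $R$ has a partition into $\exp(O(\sqrt{\log R}))$ sets that are $3$-AP free. We fix such a partition for each group and call its parts \emph{cells}.

\section{Self-Referential Construction: Proof of Theorem~\ref{thm:main}}\label{sec:main}

The construction has five steps.
\begin{enumerate}
\item We encode a label $\ell$ and a role $j\in J$ in a residue class. Each label covers every residue, but progressions can hardly mix different labels (Lemma~\ref{lem:labels}).
\item We use labels as certificates to build a colored set of \emph{tags}. Its progressions follow rules that we may prescribe freely, and it covers every residue that the rules allow (Lemma~\ref{lem:tags}).
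\item We turn nearly extremal sets for \eqref{eq:sigma} into small covering sets modulo primes (Lemma~\ref{lem:cover}).
\item We attach tags to these covering sets. This gives a small set of digits that covers exactly its own complement (Lemma~\ref{lem:modular}).
\item We write integers with these digits, and use a second set of tags to handle the leading digits.
\end{enumerate}

Fix a prime $p>2k^2$, and set
\[
r=5p,\qquad H=200k^2pr,\qquad \Lambda=\TT_H .
\]
These depend only on $k$. We begin with step (1).

\begin{lemma}\label{lem:labels}
Let $L$ be sufficiently large and $|\cL|\leq L$. There are $r$ pairwise coprime integers $R$, each having no prime factor $\leq p$ and satisfying $\log R=O(\log L\log\log L)$, such that each $\TT_R$ has subsets $W_{\ell,j}$ $(\ell\in\cL,\ j\in J)$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item The sets $W_{\ell,j}$ are pairwise disjoint, and each is $3$-AP free.
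\item For all $\ell\in\cL$, $x\in\TT_R$, and $\delta\in\Lambda$, there is $d\in\TT_R$ with $\|d-\delta\|\leq1/H$ and $x-jd\in W_{\ell,j}$ for all $j\in J$.
\item Let $(y_a)$ be a $k$-AP, let $a_1,a_2,a_3$ be distinct, and suppose that $y_{a_i}\in W_{\ell_i,j_i}$ for $i=1,2,3$, with $\ell_3\notin\{\ell_1,\ell_2\}$. Then the real affine function $\varphi$ with $\varphi(a_1)=j_1$ and $\varphi(a_2)=j_2$ satisfies $\varphi(a_3)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We describe one modulus $R$; the others are built in the same way from different primes.

Let $U=\{0,1,3\}\subseteq\ZZ/q\ZZ$, where $q>p$ is prime. We will use the following fact:
\begin{equation}\label{eq:U}
\text{no affine map with slope outside $\{0,1\}$ sends $U$ into $U$.}
\end{equation}
Indeed, such a map would permute $U$ nontrivially. A transposition would make one element of $U$ the midpoint of the other two. A $3$-cycle would make the map or its inverse equal to $u\mapsto2u+1$, forcing $7=0$. Both are impossible since $q>7$.

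\smallskip\noindent\emph{Separating labels.}
Choose $O(\log L)$ subsets $\Sigma\subseteq\cL$ so that, whenever $\ell_3\notin\{\ell_1,\ell_2\}$, one of them contains $\ell_1,\ell_2$ but not $\ell_3$. Random subsets work, since each succeeds for a given triple with probability at least $1/8$.

We define product sets $V_{\ell,j}$ in a product $G_0$ of groups $\ZZ/q\ZZ$ with distinct primes $q>p$. A coordinate of $V_{\ell,j}$ is unrestricted unless stated otherwise. Use one coordinate for each tuple $(\Sigma,a_1,a_2,a_3,j_1,j_2,j_3)$ as in (c) for which $\varphi(a_3)\neq0$. With $\mu=(a_3-a_1)/(a_2-a_1)$, we have
\[
y_{a_3}=(1-\mu)y_{a_1}+\mu y_{a_2},\qquad \varphi(a_3)=(1-\mu)j_1+\mu j_2 .
\]
As $q>2k^2$, the numbers $\mu$, $1-\mu$, and $\varphi(a_3)$ are nonzero modulo $q$. On this coordinate $y$, impose:
\begin{itemize}
\item for $\ell\in\Sigma$, the condition $y\in U$ on $V_{\ell,j_1}$ and the condition $-\mu y/(1-\mu)\notin U$ on $V_{\ell,j_2}$;
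\item for $\ell\notin\Sigma$, the condition $y=0$ on $V_{\ell,j_3}$.
\end{itemize}
These conditions exclude the corresponding progression, so the sets $V_{\ell,j}$ satisfy (c). Applying (c) to a constant progression shows that sets with different labels are disjoint.

For every $\ell$ and every $x\in\ZZ/q\ZZ$, some $d$ makes each $x-jd$ satisfy the conditions imposed on $V_{\ell,j}$. If $\ell\notin\Sigma$, take $d=x/j_3$. If $\ell\in\Sigma$, try $d=(x-u)/j_1$ with $u\in U$. Then $-\mu(x-j_2d)/(1-\mu)$ is an affine function of $u$ with slope $-\mu j_2/((1-\mu)j_1)$. This slope is nonzero, and it differs from $1$ because $\varphi(a_3)\neq0$. By \eqref{eq:U}, some $u$ works.

Use one more coordinate for each pair $j<j'$ in $J$, on which $V_{\ell,j}$ lies in $U$ and $V_{\ell,j'}$ avoids $U$, for all $\ell$. Again a suitable $d=(x-u)/j$ exists by \eqref{eq:U}, since the slope is now $j'/j$. The sets $V_{\ell,j}$ are then pairwise disjoint, and
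\begin{equation}\label{eq:V}
\text{for all $\ell$ and $x\in G_0$, some $d\in G_0$ has $x-jd\in V_{\ell,j}$ for all $j\in J$.}
\end{equation}
We have used $O(\log L)$ primes. Taking the smallest available ones gives $\log|G_0|=O(\log L\log\log L)$.

\smallskip\noindent\emph{Removing $3$-APs.}
Let $X=L+|G_0|$, take unused distinct primes $P_1,\dots,P_{k-1}\in[X,2X]$, and put $R=|G_0|P_1\cdots P_{k-1}$. Identify $\TT_R$ with $G_0\oplus\bigoplus_j\TT_{P_j}$, and write $y^{(0)},y^{(1)},\dots,y^{(k-1)}$ for the components of $y$. Let $\chi:\TT_R\to[D]$ number the cells, so that $D=X^{o(1)}$.

Let $K=\lceil X^{1/2}\rceil$. For each $j$ there is a $3$-AP free set $E_j\subseteq\TT_{P_j}$ having at least $K$ points in each of the $H$ arcs $[i/H,(i+1)/H)$. To see this, apply a uniformly random invertible affine map to a largest cell. The number of points in a given arc has mean $X^{1-o(1)}$ and variance at most its mean, so Chebyshev's inequality suffices.

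Choose independent uniformly random functions $h_j:E_j\to[D]$, and define
\[
W_{\ell,j}=\bigl\{y:\ y^{(0)}\in V_{\ell,j},\ \ y^{(j)}\in E_j,\ \ h_j(y^{(j)})=\chi(y-y^{(j)})\bigr\}.
\]
Along a $3$-AP in $W_{\ell,j}$, the component $y^{(j)}$ is constant. Hence the elements $y-y^{(j)}$ lie in one cell, and the progression is constant. Disjointness and (c) are inherited from the $V_{\ell,j}$.

For (b), fix $\ell,x,\delta$, and choose $d^{(0)}$ by \eqref{eq:V}. Each vector $(e_j)\in\prod_jE_j$ determines the other components of $d$ through $x^{(j)}-jd^{(j)}=e_j$. Given $e_2,\dots,e_{k-1}$, the condition $\|d-\delta\|\leq1/H$ restricts $e_1$ to an arc of length $2/H$. We can thus find $K$ vectors satisfying it, no two of which agree in any coordinate. Each gives a suitable $d$ with probability $D^{1-k}$, and these events are independent. All of them fail with probability at most $\exp(-X^{1/2-o(1)})$. There are only $X^{O(1)}$ triples $(\ell,x,\delta)$, so some choice of the $h_j$ gives (b).
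\end{proof}

Step (2) is the core of the proof. We call the elements of $\cP$ below \emph{patterns}, and the pairs $(\pi,j)$ \emph{colors}. The set $\cO(\pi)$ lists the colors that the pattern $\pi$ is permitted to cover.

\begin{lemma}\label{lem:tags}
Let $\cP$ be a nonempty finite set, and let $\cO(\pi)\subseteq\cP\times J$ be arbitrary for each $\pi\in\cP$. There are an integer $Q$ and pairwise disjoint nonempty sets $T_{\pi,j}\subseteq\{0,\dots,Q-1\}$, with union $T$, having the following properties. Here an element of $T_{\pi,j}$ is said to have pattern $\pi$ and color $(\pi,j)$.
\begin{enumerate}[label=(\alph*)]
\item Let $\pi\in\cP$ and $0\leq g<Q$. If $g\notin T$, or if the color of $g$ lies in $\cO(\pi)$, then some integer $d$ satisfies $g-jd\in T_{\pi,j}$ for all $j\in J$.
\item Let $g_0,\dots,g_{k-1}\in T$ be a nonconstant $k$-AP modulo $Q$. Then it is a $k$-AP in $\ZZ$. After reversing it if necessary, there is a $\pi$ such that $g_j\in T_{\pi,j}$ for all $j\in J$ and the color of $g_0$ lies in $\cO(\pi)$.
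\item In any $3$-AP modulo $Q$ with terms in $T$, two terms have the same pattern.
\item We have $\log Q=O(\log n\log\log n)$, where $n=|\cP|+16$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m=|\cP|+m_0$, where $m_0$ is a sufficiently large constant depending on $k$, and let $\lambda=6+r(k+4)$. We use $r$ coordinates, indexed by $I=(\ZZ/p\ZZ)\times[5]$. The five coordinates in $\{\rho\}\times[5]$ form \emph{bank} $\rho$.

To avoid circularity, we first define tests, labels, and certificates as formal objects. Only afterwards do we attach sets to them.

\smallskip\noindent\emph{Tests and labels.}
A \emph{basic test} is one of the symbols
\[
\Zero,\qquad \Cell(s),\qquad \Arc(\theta),\qquad \Says(t,v)\qquad(s,v\in[m],\ \theta\in\Lambda,\ t\in[\lambda]).
\]
A \emph{test} is a basic test with two bits, which say whether it is negated and whether it is complemented. We write $-\tau$ and $\overline\tau$ for the results of flipping these bits. There are $O(m)$ tests, so a test can be encoded by two elements of $[m]$.

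A \emph{label} $\ell$ consists of
\begin{itemize}
\item a pattern $\pi\in\cP$, residues $\rho,e\in\ZZ/p\ZZ$ with $e\neq0$, and a sign $\epsilon\in\{\pm1\}$;
\item for each $i\in I$: points $\xi_i,\delta_i\in\Lambda$, a bit saying whether $\ell$ \emph{reads} $i$, a test $\tau_i$, and numbers $s_{i,j}\in[m]$ for $j\in J$.
\end{itemize}
A \emph{class} is a pair $c=(\ell,j)$ with $j\in J$. It has \emph{role} $j$ and \emph{residue} $\rho-je$. Its \emph{record} $(c_1,\dots,c_\lambda)\in[m]^\lambda$ lists, under fixed encodings, its residue, its role, its pattern, and then the remaining components of $\ell$. The record determines the class. We write $\Says(\mathrm{residue},\rho)$ for the test $\Says(1,v)$ in which $v$ encodes $\rho$, and similarly for the role and the pattern.

The class $c=(\ell,j)$ \emph{demands} the following tests at coordinate $i$:
\begin{itemize}
\item $\Arc(\xi_i-j\delta_i)$;
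\item if $\ell$ does not read $i$: the tests $\Says(t,c_t)$ for all $t\in[\lambda]$;
\item if $\ell$ reads $i$: the test $\Cell(s_{i,j})$, together with $\Zero$ if $j=1$, and $-\tau_i$ if $j=2$.
\end{itemize}
A \emph{witness} for $(i,\tau)$ is a list of at most four pairs $(t,v)$ such that every class with $c_t=v$ for all listed pairs demands $\tau$ at $i$. Whenever $c$ demands $\tau$ at $i$, there is a witness consisting of entries of the record of $c$. The longest is needed for $-\tau_i$: it consists of the role, the reading bit of $i$, and the two entries encoding $\tau_i$.

\smallskip\noindent\emph{Certificates.}
A \emph{certificate} for $(\pi,\rho)$ assigns tests to distinct coordinates in one of four ways.
\begin{enumerate}[label=(C\arabic*)]
\item It assigns $\overline{\Says(\mathrm{residue},\rho)}$ to one coordinate of bank $\rho$.
\item It assigns $\Says(t,v)$ and $\Says(t,v')$, with $v\neq v'$, to two coordinates of bank $\rho$.
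\item It assigns $\overline\tau$ to some coordinate $i\in I$. It also assigns the tests $\Says(t,v)$, as $(t,v)$ runs over a witness for $(i,\tau)$, to other coordinates, all in bank $\rho$.
\item It assigns $\Says(\mathrm{pattern},\pi')$ and $\Says(\mathrm{role},j')$ to two coordinates of bank $\rho$, where $(\pi',j')\in\cO(\pi)$.
\end{enumerate}
A certificate uses at most five coordinates, and at most one of them lies outside bank $\rho$.

For a label, put $\xi=\rho/p+\sum_i\xi_i$ and $\delta=e/p+\sum_i\delta_i$ in $\TT$. Let $I_+=[\frac12,1]$ and $I_-=[0,\frac12]$. A label, and each of its classes, is \emph{legal} if:
\begin{enumerate}[label=(L\arabic*)]
\item the tests $\tau_i$ at the coordinates that it reads form a certificate for $(\pi,\rho)$;
\item it reads no coordinate of bank $\rho-je$, for any $j\in J$;
\item $\delta=\epsilon/(4k)$, and $\|\xi-\theta\|\leq r/H$ for some real $\theta\in I_\epsilon$.
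\end{enumerate}

\smallskip\noindent\emph{The sets.}
Apply Lemma~\ref{lem:labels} to the set of all labels, with $L=m^\lambda$. We obtain moduli $R_i$ and sets $W^i_c\subseteq\TT_{R_i}$ for $i\in I$. Put $Q=p\prod_iR_i$, which satisfies (d). Each $\TT_{R_i}$ has $\exp(O(\sqrt{\log m\log\log m}))\leq m$ cells, which we number by distinct elements of $[m]$.

At coordinate $i$, we interpret tests as subsets of $\TT_{R_i}$. The test $\Zero$ is $\{0\}$, the test $\Cell(s)$ is cell number $s$ (empty if there is none), and
\[
\Arc(\theta)=\{y:\|y-\theta\|\leq k/H\},\qquad \Says(t,v)=\bigcup_{c\text{ legal},\ c_t=v}W^i_c .
\]
The two bits act by negation and complementation.

Identify $g\in\{0,\dots,Q-1\}$ with $g/Q\in\TT_Q$. Write $x\in\TT_Q$ as $\rho(x)/p+\sum_ix_i$ with $x_i\in\TT_{R_i}$, and call $\rho(x)$ its residue. We say that $x$ \emph{passes} a test at $i$ if $x_i$ belongs to the corresponding set. For a legal class $c$, let $Y_c$ be the set of $x$ that have the residue of $c$ and pass all the tests demanded by $c$. Let $T_{\pi,j}$ be the union of the $Y_{\ell,j}$ over legal labels $\ell$ with pattern $\pi$.

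The sets $W^i_c$ are disjoint. So if $c$ is legal and does not read $i$, then $x$ passes all the tests $\Says(t,c_t)$ at $i$ if and only if $x_i\in W^i_c$. Any $k$ legal labels read at most $5k<r$ coordinates, and so leave a common coordinate unread. In particular, the sets $Y_c$ are pairwise disjoint. By (L2), we also have:
\begin{equation}\label{eq:truth}
\text{if $x\in Y_c$ and $i$ is in bank $\rho(x)$, then $x$ passes $\Says(t,v)$ at $i$ if and only if $c_t=v$.}
\end{equation}

\smallskip\noindent\emph{Claim 1.} \emph{An element $x$ passes some certificate for $(\pi,\rho(x))$ if and only if $x\notin T$ or the color of $x$ lies in $\cO(\pi)$.}

Suppose first that $x\in Y_c$. By \eqref{eq:truth}, it passes no certificate of type (C1) or (C2). If it passed one of type (C3), then $c$ would demand $\tau$ at $i$ while $x$ fails $\tau$ there, which is impossible. By \eqref{eq:truth} again, it passes one of type (C4) exactly when its color lies in $\cO(\pi)$.

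Now suppose that $x\notin T$, and that $x$ passes no certificate of type (C1) or (C2). Then there is a single legal class $c$, with residue $\rho(x)$, such that $x_i\in W^i_c$ for all five coordinates $i$ of bank $\rho(x)$. Since $x\notin Y_c$, it fails some test $\tau$ demanded by $c$ at some coordinate $i$. Take a witness for $(i,\tau)$ from the record of $c$, and place its tests on coordinates of bank $\rho(x)$ other than $i$. This is a certificate of type (C3) that $x$ passes.

\smallskip\noindent\emph{Claim 2.} \emph{Property (a) holds.}

Let $x=g/Q$ and $\rho=\rho(x)$. By Claim 1, $x$ passes a certificate for $(\pi,\rho)$. We build a legal label $\ell$ that has these $\pi$ and $\rho$ and reads this certificate.

At most $k-1$ nonzero values of $e$ violate (L2), so we can choose one that does not. Choose $\epsilon=1$ if $g\geq Q/2$, and $\epsilon=-1$ otherwise. For every $i$, choose $\xi_i$ within $1/H$ of $x_i$. For each coordinate $i$ that is read, put $d_i=x_i$, choose $\delta_i$ within $1/H$ of $d_i$, and let $s_{i,j}$ be the number of the cell containing $x_i-jd_i$. Since $4kp$ divides $H$, we may choose the remaining $\delta_i$ so that $\delta=\epsilon/(4k)$. Choose the unused components arbitrarily. The resulting label $\ell$ is legal.

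For each unread $i$, Lemma~\ref{lem:labels}(b) gives $d_i$ within $1/H$ of $\delta_i$ such that $x_i-jd_i\in W^i_{\ell,j}$ for all $j$. Put $d'=e/p+\sum_id_i$. Then $x-jd'$ has residue $\rho-je$, and it passes the arc tests because $(1+j)/H\leq k/H$. At a coordinate that is read, $x_i-d_i=0$, and $x_i-2d_i=-x_i$ passes $-\tau_i$. Hence $x-jd'\in Y_{\ell,j}$ for all $j\in J$.

Finally, $\|d'-\epsilon/(4k)\|\leq r/H$. So $d'=d/Q$ for an integer $d$ of sign $\epsilon$ with $|d|\leq Q/(2k)$. By the choice of $\epsilon$, all the integers $g-jd$ lie in $[0,Q)$. This proves (a).

\smallskip\noindent\emph{Claim 3.} \emph{Let $(y_a)$ be a nonconstant $k$-AP in $\TT_Q$ with terms in $T$. After reversing it if necessary, there is a legal label $\ell$ with $y_j\in Y_{\ell,j}$ for all $j\in J$.}

Apply Lemma~\ref{lem:labels}(c) at a coordinate that is read by none of the labels of the terms. Three terms cannot have three different labels: if $a_3$ lies between $a_1$ and $a_2$, then $\varphi(a_3)>0$. The same argument applies to a $3$-AP, which proves (c).

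If the terms at positions $a_1,a_2,a_3$ have the same label, and roles $j_1,j_2,j_3$, then comparing their residues gives
\[
(a_2-a_1)(j_3-j_1)\equiv(a_3-a_1)(j_2-j_1)\pmod p .
\]
Since $p>2k^2$, this is an equality. So among terms with a common label, the role is an affine function of the position.

Suppose that all $k$ terms have the same label. There are only $k-1$ roles, so this affine function is constant and all terms lie in one set $Y_c$. Each coordinate of $Y_c$ lies in a $3$-AP free set, namely $W^i_c$ or a cell, and its residue is fixed. The progression is then constant, a contradiction.

Thus exactly two labels occur, and one of them, say $\ell$, occurs at least twice. Let $\varphi$ be the affine function giving the roles of the terms with label $\ell$. By Lemma~\ref{lem:labels}(c), $\varphi$ vanishes at every other position, so there is exactly one such position. Since $\varphi$ is positive at the remaining positions, this one is an endpoint, and we may assume that it is $0$. Then $\varphi(j)=j\varphi(1)\in J$ for all $j\in J$, which forces $\varphi(j)=j$.

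\smallskip\noindent\emph{Proof of (b).}
Take $\ell$ as in Claim 3. The element $y_0=2y_1-y_2$ has residue $\rho$. At each coordinate $i$ read by $\ell$, the element $y_1$ passes $\Zero$ and $y_2$ passes $-\tau_i$, so $y_0$ passes $\tau_i$. By (L1) and Claim 1, the color of $y_0$ lies in $\cO(\pi)$.

It remains to rule out wraparound. Let $\eta=1/(100k)$, so that $2kr/H\leq\eta$. By (L3) and the arc tests, the representative $\tilde y\in[0,1)$ of any $y\in Y_{\ell,j}$ satisfies
\[
\Bigl|\tilde y-\Bigl(\theta-\frac{j\epsilon}{4k}\Bigr)\Bigr|\leq\eta,
\qquad\text{where}\quad \theta-\frac{j\epsilon}{4k}\in\Bigl[\frac1{4k},1-\frac1{4k}\Bigr].
\]
This holds for every legal label, so all of $T$ lies in $[\frac1{5k},1-\frac1{5k}]$.

The second differences $\tilde y_{j-1}-2\tilde y_j+\tilde y_{j+1}$ are integers. For $j\geq2$ they have absolute value at most $4\eta$, so they vanish. For $j=1$, we have $2\tilde y_1-\tilde y_2\in[-3\eta,1+3\eta]$ and $\tilde y_0\in[\frac1{5k},1-\frac1{5k}]$, so this one vanishes as well. This proves (b).

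We have also shown that $0\notin T$. Applying (a) with $g=0$ shows that every $T_{\pi,j}$ is nonempty.
\end{proof}

Step (3) is the only place in the construction where $\sigma_k$ enters. Its proof is the random projection and translation argument of Green and Ruzsa \cite[\S2]{GrR}.

\begin{lemma}\label{lem:cover}
Let $1/\sigma_k<\gamma<1$. For every sufficiently large prime $P$, there is a set $C\subseteq\ZZ/P\ZZ$ of size $\lfloor P^\gamma\rfloor$ such that each $x\in\ZZ/P\ZZ$ admits a $d$ with $x-jd\in C$ for all $j\in J$.
\end{lemma}
\begin{proof}
Fix $\gamma'\in(1/\sigma_k,\gamma)$. There is a finite $\Gamma\subseteq\ZZ^2$ with $|\Gamma_0|=s\geq2$ and $|\Gamma_j|\leq s^{\gamma'}$ for all $j\in J$. Choose $h$ with $s^h\leq P<s^{h+1}$, and let $\psi:\ZZ^h\to\ZZ/P\ZZ$ be a uniformly random homomorphism.

For large $P$, two distinct points of the Cartesian power $(\Gamma_0)^h$ have the same image with probability $1/P$. The expected number of ordered pairs with equal images is thus at most $2s^h$. By Cauchy--Schwarz, some $\psi$ satisfies $|\psi((\Gamma_0)^h)|\geq s^h/2\geq P/(2s)$. Hence $\psi((\Gamma_0)^h)+E=\ZZ/P\ZZ$ for a set $E$ of size $O_s(\log P)$. The set
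\[
E+\bigcup_{j\in J}\psi((\Gamma_j)^h)
\]
has the covering property and has $O_s(P^{\gamma'}\log P)$ elements. Enlarge it to the required size.
\end{proof}

For step (4), call a set $B\subseteq\{0,\dots,N-1\}$ \emph{modular} if:
\begin{enumerate}[label=(M\arabic*)]
\item every $k$-AP modulo $N$ with terms in $B$ is constant;
\item for every $x\in\ZZ$ there are integers $d\geq0$ and $w$ with $x-jd\in wN+B$ for all $j\in J$.
\end{enumerate}
This is the notion from \cite{MR}, except that $k$ need not be prime and $B$ need not contain $0$.

\begin{lemma}\label{lem:modular}
Let $1/\sigma_k<\gamma<1$. There is a sequence of modular sets $B\subseteq\{0,\dots,N-1\}$ along which $N\to\infty$ and $\log|B|/\log N\to\gamma$.
\end{lemma}
\begin{proof}
Let $P$ be large and $h=\lfloor\sqrt{\log P}\rfloor$. Take distinct primes $P_0,\dots,P_h\in[P,2P]$, and identify $\{0,\dots,M-1\}$ with $\prod_i\ZZ/P_i\ZZ$, where $M=P_0\cdots P_h$. Let $C_i\subseteq\ZZ/P_i\ZZ$ be given by Lemma~\ref{lem:cover}. Each $\ZZ/P_i\ZZ$ has at most $D=\exp(O(\sqrt{\log P}))$ cells.

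A pattern $\pi$ consists of an index $b\in[h]$, elements $a_0,d_0\in\ZZ/P_0\ZZ$ and $a_b\in\ZZ/P_b\ZZ$, and a cell $K_{i,j}\subseteq\ZZ/P_i\ZZ$ for each $i\notin\{0,b\}$ and $j\in J$. Define $V_{\pi,j}=\prod_iV^i_{\pi,j}$ by
\[
V^0_{\pi,j}=\{a_0-jd_0\},\qquad V^b_{\pi,j}=\{a_b\},\qquad V^i_{\pi,j}=C_i\cap K_{i,j}\quad(i\notin\{0,b\}).
\]
Each $V_{\pi,j}$ is $3$-AP free modulo $M$. Let $\cO(\pi)$ consist of the colors $c$ for which $a_0\notin V_c^0$ or $a_b\notin V_c^b$.

There are at most $h(2P)^3D^{kh}=P^{O(1)}$ patterns. Lemma~\ref{lem:tags} therefore gives tags with $\log Q=O(\log P\log\log P)=o(\log M)$. Put $N=QM$ and
\[
B=\bigcup_{c}\{g+Qv:\ g\in T_c,\ v\in V_c\}.
\]
The largest $V_c$ has between $(P^\gamma/(2D))^{h-1}$ and $(2P)^{\gamma h}$ elements, and every $T_c$ is nonempty. Since $\log N\sim h\log P$, we get $\log|B|/\log N\to\gamma$ as $P\to\infty$.

To verify (M1), let $(g_a+Qv_a)$ be a $k$-AP modulo $N$ in $B$. By Lemma~\ref{lem:tags}(b), $(g_a)$ is a $k$-AP in $\ZZ$, so $(v_a)$ is a $k$-AP modulo $M$. If $(g_a)$ is constant, then all $v_a$ lie in one $V_c$, and $(v_a)$ is constant too. Otherwise, after reversing, $v_j\in V_{\pi,j}$ for $j\in J$ and $v_0\in V_c$ for some $c\in\cO(\pi)$. But $v_0\equiv2v_1-v_2$ has components $a_0$ and $a_b$ at coordinates $0$ and $b$, contradicting the definition of $\cO(\pi)$.

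To verify (M2), we may assume that $0\leq x<N$ and $x\notin B$. Write $x=g+Qv$ with $0\leq g<Q$. If $g\in T_c$, then $v\notin V_c$, and we choose $b\in[h]$ so that $v$ violates the definition of $V_c$ at coordinate $0$ or $b$. If $g\notin T$, choose any $b$.

Next choose an integer $d'$ with $d'\equiv0\pmod{P_b}$ and $v-jd'\bmod P_i\in C_i$ for all $i\notin\{0,b\}$ and $j\in J$. It suffices to prescribe $d'$ modulo $M/P_0$. As $P_0$ is large, we may also require
\[
1\leq d'\leq M/k^3\quad\text{if }v\geq M/k^2,\qquad\qquad M/k^2<d'\leq M/k\quad\text{if }v<M/k^2 .
\]
The integers $v-jd'$ with $j\in J$ then all lie in $wM+[0,M)$, where $w=0$ in the first case and $w=-1$ in the second.

Let $\pi$ be the pattern that records $b$, the components $a_0,a_b$ of $v$, the component $d_0$ of $d'$, and the cells containing the components of $v-jd'$. Then $v-jd'\in wM+V_{\pi,j}$, and either $g\notin T$ or its color lies in $\cO(\pi)$. By Lemma~\ref{lem:tags}(a), some integer $d''$ has $g-jd''\in T_{\pi,j}$ for all $j\in J$. Necessarily $|d''|<Q$, so $d=d''+Qd'$ is positive, and $x-jd\in wN+B$.
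\end{proof}

We can now carry out step (5).

\thmmain*

\begin{proof}
By Lemma~\ref{lem:modular}, there is a modular set $B$ with $N\geq100$, $|B|\geq2$, and
\[
\nu=\frac{\log N}{\log|B|}\in(\alpha,\beta).
\]
Put $B_0=\{0\}$ and $B_{n+1}=B_n+N^nB$. Applying (M1) one digit at a time shows that every $k$-AP modulo $N^n$ with terms in $B_n$ is constant.

\smallskip\noindent\emph{The construction.}
Let $K=1000kN^2$, and take as patterns the integers
\[
\cP=\{u\in\ZZ:\ K/N-2<u\leq K\}.
\]
For a color $c=(u,j)$, set
\[
h(c)=u-4Nj,\qquad Z_c=\bigcup_{n\geq0}\bigl(h(c)N^n+B_n\bigr).
\]
Elements of the $n$th set in this union have \emph{level} $n$. They lie in $[0.99uN^n,uN^n)$. Define
\[
\cO(u)=\{c:\ u\neq h(c)\text{ and }u\notin h(c)N+B\}.
\]
Apply Lemma~\ref{lem:tags} to these data, and let
\[
S=\bigcup_c\{g+Qz:\ g\in T_c,\ z\in Z_c\}.
\]
There are finitely many colors, every $T_c$ is nonempty, and $|B_n|=|B|^n$. Hence
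\begin{equation}\label{eq:size}
|S\cap[0,X]|=\Theta(X^{1/\nu})\qquad(X\to\infty).
\end{equation}

\smallskip\noindent\emph{The set $S$ has no nonconstant $k$-AP.}
First observe that three terms $z\leq z'\leq z''$ of a $3$-AP in $\bigcup_jZ_{u,j}$ have the same level. Indeed, if $z''$ has level $n$, then so does $z'$, because $z'\geq z''/2$. Then $z=2z'-z''\geq0.98uN^n$ has level $n$ as well.

Let $(g_a+Qz_a)$ be a $k$-AP in $S$. By Lemma~\ref{lem:tags}(b), both $(g_a)$ and $(z_a)$ are $k$-APs in $\ZZ$. If $(g_a)$ is constant, then all $z_a$ lie in one set $h(c)N^n+B_n$, so $(z_a)$ is constant too.

Otherwise, after reversing, $z_j\in Z_{u,j}$ for $j\in J$ and $z_0\in Z_c$ for some $c\in\cO(u)$. Since $k\geq4$, the observation shows that $z_1,\dots,z_{k-1}$ have a common level $n$. Write $z_j=(u-4Nj)N^n+b_j$ with $b_j\in B_n$. Then
\[
z_0=2z_1-z_2=uN^n+2b_1-b_2 .
\]
Let $n'$ be the level of $z_0$. If $n'<n$, then
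\[
(K-3N)N^{n-1}<(u-1)N^n<z_0<(h(c)+1)N^{n-1}\leq(K-4N+1)N^{n-1},
\]
which is absurd. So $n'\geq n$, and all $k$ terms reduce modulo $N^n$ into $B_n$. It follows that $b_1=b_2$, and so $\lfloor z_0/N^n\rfloor=u$. If $n'=n$, this gives $u=h(c)$. If $n'=n+1$, it gives $u\in h(c)N+B$. Both contradict $c\in\cO(u)$. If $n'\geq n+2$, it gives $u\geq h(c)N^2>K$, which is also impossible.

\smallskip\noindent\emph{The set $S$ covers every large integer outside it.}
Let $x=g+Qz\notin S$, with $0\leq g<Q$ and $z>K$. Starting from $w_0=z$, use (M2) to choose $f_n\geq0$ and $w_{n+1}$ with
\[
w_n-jf_n\in w_{n+1}N+B\qquad(j\in J),
\]
taking $f_n=0$ whenever $w_n\bmod N\in B$. Then $-N<w_n-Nw_{n+1}<2N$. With $d_n=\sum_{i<n}f_iN^i\geq0$, induction gives
\begin{equation}\label{eq:digits}
z-jd_n\in w_nN^n+B_n\qquad(j\in J).
\end{equation}
Let $n$ be least with $w_n\leq K$, and put $u=w_n$. Since $w_{n-1}>K$, we have $u\in\cP$.

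Suppose that $g\in T_c$ with $c\notin\cO(u)$. Then $w_{n'}=h(c)$ for some $n'\in\{n,n+1\}$. By \eqref{eq:digits}, $z-jd_{n'}\in Z_c$ for all $j\in J$. Here $d_{n'}\neq0$ because $z\notin Z_c$. Thus $d=Qd_{n'}$ is positive and $x-jd\in S$ for all $j\in J$.

In all other cases, Lemma~\ref{lem:tags}(a) gives $d''$ with $|d''|<Q$ and $g-jd''\in T_{u,j}$. By \eqref{eq:digits}, $z-j(d_n+4N^{n+1})\in Z_{u,j}$. Thus $d=d''+Q(d_n+4N^{n+1})$ is positive and $x-jd\in S$ for all $j\in J$.

In both cases the terms $x-jd$ are at least $N^n$, while \eqref{eq:digits} gives $z<(K+2)N^n$. So these terms tend to infinity with $x$.

\smallskip\noindent\emph{The seed.}
Let $X=11k(1+\max(F\cup\{0\}))$ and $S'=F\cup(S\cap[X,\infty))$. We claim that $S'$ has no nonconstant $k$-AP. Such a progression would have to meet both parts. It cannot have two terms in $F$, since all its terms would then be less than $X$. So it begins $f,f+d,f+2d,f+3d$, with $f\in F$, $d\geq10f$, and the last three of these terms in $S$.

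By Lemma~\ref{lem:tags}(c), two of those three terms have tags with the same pattern $u$. Each of the two lies in an interval $[0.99QuN^n,QuN^n)$ for some $n$. The ratio of the larger to the smaller is therefore less than $1/0.99$ or greater than $0.99N$. But this ratio lies in $[1.4,3]$, a contradiction.

Every sufficiently large $x\notin S'$ is the largest term of a nonconstant $k$-AP whose other terms lie in $S'$. Hence, if $A_0$ is a sufficiently long initial segment of $S'$, the greedy algorithm accepts every later element of $S'$ and rejects every other later integer. So $S_k(A_0)$ enumerates $S'$, and \eqref{eq:size} gives $a_n=\Theta(n^\nu)$.
\end{proof}

\section{Rapidly Growing Sequences: Proof of Theorem~\ref{thm:fast}}\label{sec:fast}

By Theorem~\ref{thm:main}, it is enough to bound $\sigma_k$ from below. We start from a linear image of the standard six-point example for the sum-difference problem (see \cite{KT1}).

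\thmfast*

\begin{proof}
The set
\[
\Delta=\{\pm(1,1),\ \pm(3,1),\ \pm(4,2)\}
\]
has $|\Delta_0|=6$, $\Delta_1=\Delta_3=\{0,\pm2\}$, and $\Delta_2=\{0,\pm1\}$. For a large integer $W$, consider the sumset
\[
\Gamma=\Delta+\sum_{i=4}^{k-1}W^i\cdot\{(0,0),(i,1)\}.
\]
Then $|\Gamma_0|=6\cdot2^{k-4}$. For $j\leq3$ the summand $\Delta$ contributes only three values to $\Gamma_j$, and for $j\geq4$ the summand with $i=j$ contributes only one. Hence $|\Gamma_j|\leq3\cdot2^{k-4}$ for all $j\in J$, and
\[
\sigma_k\geq1+\frac1{k-4+\log_23}>1+\frac1{k-2}.
\]
This proves the first statement.

For the second, we use the construction of \cite[\S3]{Sae}, which adapts that of Green and Ruzsa \cite[Thm.~1.2]{GrR}. It gives an absolute $c>0$ and, for each sufficiently large $k$, a $k$-AP covering set $A$ with $|A\cap[0,n]|<n^{1-c/\log\log k}$ for all large $n$. By Proposition~\ref{prop:count}, $1/\sigma_k\leq1-c/\log\log k$. Hence $\sigma_k>1+c/\log\log k$.
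\end{proof}

\section{Relation to Arithmetic Kakeya Conjecture: Proof of Theorem~\ref{thm:kakeya}}\label{sec:kakeya}

We show that each of the three statements is equivalent to $\sigma_k\to1$.

\thmkakeya*

\begin{proof}
If $\sigma_k\to1$, then (b) holds by Proposition~\ref{prop:count}. Statement (b) implies (c), because generalized Stanley sequences are $k$-AP covering. By Theorem~\ref{thm:main}, statement (c) implies that $\sigma_k\leq1+\eps$ for each $\eps>0$ and all large $k$.

It remains to compare (a) with $\sigma_k\to1$. Given $E\subseteq\ZZ^2$, let $\Gamma=\{(X-Y,Y):(X,Y)\in E\}$. Then $\Gamma_j=E(-j-1)$. So \eqref{eq:sigma} is the inequality of Conjecture~\ref{conj:ak} with $\mathcal R=\{-2,\dots,-k\}$ and exponent $\sigma_k$. Hence $\sigma_k\to1$ implies (a).

For the converse we change coordinates as in \cite[\S2]{GrR} and \cite[\S4]{Sae}. Suppose that $\mathcal R$ satisfies Conjecture~\ref{conj:ak} with exponent $1+\eps$, and put $x=X-Y$. For each $r\in\mathcal R$, the linear form defining $E(r)$ is proportional to $Y-s_rx$ for some $s_r\in\QQ$. Choose a rational $s<\min_rs_r$, and a positive integer $L$ for which all $j_r=L/(s_r-s)$ are integers. With $d=(Y-sx)/L$, we have
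\[
Y-s_rx=-(s_r-s)(x-j_rd).
\]
The map $(X,Y)\mapsto(x,d)$ is invertible over $\QQ$. After clearing denominators, every finite $\Gamma\subseteq\ZZ^2$ therefore corresponds to a set $E\subseteq\ZZ^2$ with $|E(-1)|=|\Gamma_0|$ and $|E(r)|=|\Gamma_{j_r}|$. It follows that $\sigma_k\leq1+\eps$ for all $k>\max_rj_r$.
\end{proof}

\end{document}
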